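\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\zz{\mathbb{Z}}\def\cc{\mathbb{C}}\def\qq{\mathbb{Q}}
\def\mm{\mathbb{M}}\def\fm{\mathfrak{M}}\def\fg{\mathfrak{g}}
\def\kk{\mathcal{K}}\def\yy{\mathcal{Y}}\def\ff{\mathcal{F}}\def\xx{\mathcal{X}}
\def\vv{\mathbf{v}}\def\ww{\mathbf{w}}\def\ee{\mathbf{e}}\def\bc{\mathbf{C}}
\def\hi{\operatorname{Hilb}}

\begin{document}

\title{Khovanov homology and the Floer theory of Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu realized the Seidel--Smith link invariant as the Floer cohomology of two products of spheres in an affine open subset of the Hilbert scheme of a Milnor fiber. He asked whether their Floer cohomology in the whole Hilbert scheme is also a link invariant. We show that it is, and that it equals the Seidel--Smith invariant; rationally, it is therefore Khovanov homology. More generally, when a Nakajima quiver variety degenerates, the Fukaya category of a Stein domain collapsing to a point receives no quantum corrections from the ambient variety. It follows that the Fukaya categories of all smooth affine quiver varieties of type $ADE$ embed, undeformed, in those of Hilbert schemes of points on surfaces. The proof rotates the hyperk\"ahler complex structure.
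\end{abstract}

\maketitle

\section{Introduction}

Khovanov cohomology $Kh^{*,*}(L)$ is a bigraded link invariant which categorifies the Jones polynomial \cite{Kh1}. Seidel and Smith \cite{SS} defined a singly graded counterpart $Kh^*_{symp}(L)$, using Lagrangian Floer theory in an affine variety cut out of a nilpotent slice in $\mathfrak{sl}_{2m}$. Abouzaid and Smith \cite{AS1,AS2} proved that
\begin{equation}\label{as}
Kh^k_{symp}(L)\otimes\qq\ \cong\ \bigoplus_{i-j=k}Kh^{i,j}(L)\otimes\qq .
\end{equation}

Manolescu \cite{M1} found a concrete model for the Seidel--Smith construction. Let $\tau$ be a set of $2m$ distinct complex numbers, $P_\tau$ the monic polynomial with these roots, and
$$S_\tau=\{u^2+v^2+P_\tau(z)=0\}\subset\cc^3.$$
For $n\le m$, the variety $\yy_{n,\tau}$ attached to a nilpotent of Jordan type $(n,2m-n)$ is the open subset of $\hi^n(S_\tau)$ consisting of the subschemes whose ring of functions is generated by $z$ \cite[Proposition 2.7]{M1}. Its complement is the divisor $D$ on which $1\wedge z\wedge\dots\wedge z^{n-1}$ vanishes.

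An embedded arc $\alpha\subset\cc$ which meets $\tau$ exactly at its endpoints is the projection of a Lagrangian sphere $\Sigma_\alpha\subset S_\tau$. Suppose that $L$ is the closure of a braid $b\in Br_m$ of writhe $w$. Let $\alpha_1,\dots,\alpha_m$ be the standard crossingless matching of $\tau$, and let $\beta_1,\dots,\beta_m$ be its image under $b\times1^m$. Put
$$\kk=\Sigma_{\alpha_1}\times\dots\times\Sigma_{\alpha_m},\qquad \kk'=\Sigma_{\beta_1}\times\dots\times\Sigma_{\beta_m}.$$
By \cite[Theorem 1.2 and Section 4]{M1}, we have
\begin{equation}\label{man}
Kh^*_{symp}(L)=HF^{*+m+w}(\kk,\kk')\quad\text{in }\yy_{m,\tau}.
\end{equation}
Here the K\"ahler form comes from an exhausting plurisubharmonic function, and near $\kk\cup\kk'$ it is the product form $\omega_{\rm prod}$ induced by the Euclidean form on $\cc^3$.

Following a suggestion of Khovanov \cite[Section 6.5]{Kh2}, Manolescu asked in \cite[Section 1]{M1} whether the Floer cohomology of $\kk$ and $\kk'$ in the whole of $\hi^m(S_\tau)$ is a link invariant. For $m>1$ the Hilbert scheme contains rational curves, so none of its K\"ahler forms is exact. Since $c_1=0$, strips which cross $D$ can contribute to the differential. A priori, then, one obtains only a deformation of the Seidel--Smith complex. We prove that this deformation is trivial.

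Call a K\"ahler form on $\hi^m(S_\tau)$ {\it adapted} if it is a positive multiple of $\omega_{\rm prod}$ near $\kk\cup\kk'$, and its class is a positive multiple of $[D]$. The exceptional divisor of the Hilbert--Chow morphism has class $-2[D]$, so this is the class one gets by blowing up the symmetric product. Let $\Lambda$ be the Novikov ring of series $\sum a_iT^{r_i}$ with $a_i\in\zz$ and real exponents $r_i\to\infty$.

\begin{theorem}\label{link}
Adapted K\"ahler forms exist. For any of them, the Floer cohomology of $\kk$ and $\kk'$ in $\hi^m(S_\tau)$ is well-defined, and
$$HF^{*+m+w}_{\hi^m(S_\tau)}(\kk,\kk';\Lambda)\ \cong\ Kh^*_{symp}(L)\otimes_\zz\Lambda .$$
In particular, it is a link invariant.
\end{theorem}

Together with (\ref{as}), this gives:

\begin{corollary}
After tensoring with $\qq$, the Floer cohomology of $\kk$ and $\kk'$ in the Hilbert scheme is Khovanov cohomology, with collapsed bigrading and with scalars extended to $\Lambda\otimes\qq$.
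\end{corollary}

The result holds at the level of categories. For a Stein domain $U$, let $\ff(U)$ be the exact Fukaya category over $\zz$ of closed connected spin Lagrangians with $b_1=0$. When $U$ lies in the complement of a suitable divisor in a K\"ahler manifold $X$, counting polygons in $X$ gives a deformation $\ff(X,U)$ of $\ff(U)$ over $\zz[[q]]$; see Section~\ref{floer}. The power of $q$ is the intersection number with the divisor. After passing to Novikov coefficients, this is the part of the Fukaya category of $X$ spanned by those Lagrangians.

\begin{theorem}\label{slice}
Let $n\le m$. Let $\psi$ be an exhausting strictly plurisubharmonic function on $\yy_{n,\tau}$ having $0$ as a regular value, and put $U=\{\psi\le0\}$. There is a K\"ahler form on $\hi^n(S_\tau)$, in a positive multiple of the class $[D]$ and equal to a positive multiple of $-dd^c\psi$ near $U$, for which
$$\ff(\hi^n(S_\tau),U)\ \simeq\ \ff(U)\otimes\zz[[q]].$$
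\end{theorem}

Manolescu also asked which quiver varieties are open subsets of others \cite[Question 2.13]{M1}. For the purposes of Floer theory, Hilbert schemes turn out to contain all the quiver varieties of finite type. Fix a Dynkin diagram of type $ADE$, with Cartan matrix $\bc$, and a regular complex parameter $\lambda$. Let $S_\lambda$ be the corresponding smoothing of the Kleinian singularity, and let $\fm_{0,\lambda}(\vv,\ww)$ be the corresponding smooth affine quiver varieties.

\begin{theorem}\label{ade}
Fix a weight $\nu$ and an integer $n\ge1$. Let $Y$ be the disjoint union of the finitely many varieties $\fm_{0,\lambda}(\vv,\ww)$ which have weight $\ww-\bc\vv=\nu$ and dimension $2n$. Let $\psi$ be an exhausting strictly plurisubharmonic function on $Y$ having $0$ as a regular value, and put $U=\{\psi\le0\}$. Then a neighborhood of $U$ embeds holomorphically as an open subset of $\hi^n(S_\lambda)$. Moreover, $\hi^n(S_\lambda)$ has a K\"ahler form, equal to a positive multiple of $-dd^c\psi$ near $U$, for which
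$$\ff(\hi^n(S_\lambda),U)\ \simeq\ \ff(U)\otimes\zz[[q]].$$
\end{theorem}

Both theorems are instances of Theorem~\ref{main}, which applies to any quiver without loops. The idea is as follows. As $\tau$ shrinks to zero, the Hilbert scheme degenerates to a singular variety, and $U$ collapses to a point $p$. The hyperk\"ahler symplectic form tames the standard complex structure, but it also tames the structure obtained by rotating through $45^\circ$. For the rotated structure, holomorphic functions separate the points of the singular variety. By the maximum principle, a curve with boundary near $p$ then stays too close to $p$ to meet $D$.

Let us indicate the closest earlier work. In \cite{AS1,AS2} and in the work of Mak and Smith \cite{MS}, the Fukaya category is taken in the complement of $D$. The algebras found there are not rigid in general: Barmeier and Wang \cite{BW} constructed nontrivial $A_\infty$ deformations of the extended arc algebras. Colin, Honda and Tian \cite{CHT} defined a link invariant related to $Kh_{symp}$ by counting curves in $\mathbb{R}\times[0,1]\times S_\tau$; we make no comparison with their theory. Hyperk\"ahler rotation was used by Ritter \cite{Ri} to compute symplectic cohomology of ALE spaces, and by Solomon and Verbitsky \cite{SV} to prove that the Floer theory of holomorphic Lagrangians is local. Our Lagrangians need not be holomorphic, and the curves which survive the rotation carry all of $Kh_{symp}$. The description of singularities behind Theorem~\ref{ade} is due to Nakajima \cite{N5,N6}.

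One natural question is left open. We show that the categories in Theorem~\ref{ade} embed in the Fukaya category of the Hilbert scheme, but not that they account for all of it. We expect that they do, once each is enlarged to the proper modules over its wrapped category. The corresponding count for quantized quiver varieties is part of the work of Bezrukavnikov and Losev \cite{BL}.

\section{Quiver varieties and Hilbert schemes}

In this section we construct the degenerations used in the proofs. We also check that quiver varieties are tame enough at infinity for Floer theory.

\subsection{Quiver varieties.}
Fix a quiver without loops, with Cartan matrix $\bc$, and Hermitian vector spaces $V_k,W_k$ at its vertices, with dimension vectors $\vv,\ww$. Let $\mm=\mm(\vv,\ww)$ be the space of triples $x=(B,i,j)$. Here $B$ is a representation of the doubled quiver on $V=\bigoplus V_k$, and $i:W\to V$, $j:V\to W$ are graded maps. This is a quaternionic vector space, with complex structures $I=I_1,I_2,I_3$ and K\"ahler forms $\omega_1,\omega_2,\omega_3$.

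The group $G=\prod U(V_k)$, with Lie algebra $\fg$, acts with quadratic moment maps $\mu=(\mu_1,\mu_2,\mu_3)$. Write $\mu_\cc=\mu_2+\sqrt{-1}\mu_3$. A real vector $\theta$ and a complex vector $\lambda$ indexed by the vertices give central values of these maps, and
$$\fm_{\theta,\lambda}(\vv,\ww)=\{\mu_1=\theta,\ \mu_\cc=\lambda\}/G .$$
The equation $\mu_\cc=\lambda$ is the deformed preprojective relation $[B,B]+ij=\lambda$. We always take $\theta$ to be integral. By a {\it semi-invariant} we mean a polynomial $s$ on $\mm$ which transforms under $G_\cc$ by a positive power of $\prod\det(g_k)^{\theta_k}$. A point is {\it semistable} if some semi-invariant does not vanish there. We use the following standard facts, with $\theta$ normalized accordingly.

\begin{fact}[\cite{Ki,N1}]\label{git}
The space $\mu_1^{-1}(\theta)/G$ is homeomorphic to the GIT quotient of the semistable locus. This quotient is projective over $\mm/\!/G_\cc$, and its open subsets $\{s\ne0\}$ are affine. A point is semistable if and only if $\theta\cdot\dim V'\ge0$ for every subrepresentation $V'\subset\ker j$, and $\theta\cdot\dim(V/V')\le0$ for every subrepresentation $V'\supset\operatorname{im}i$.
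\end{fact}

\begin{fact}\label{proper}
The map $\mm\to\fg^*\times\mm/\!/G_\cc$ given by $\mu_1$ and the quotient map is proper. The same holds for any other complex structure in the hyperk\"ahler sphere.
\end{fact}

Indeed, this map is given by homogeneous polynomials which, by the Kempf--Ness theorem, vanish simultaneously only at the origin.

\begin{fact}[\cite{N1,CB1,N3}]\label{smooth}
Suppose $(\theta\cdot\alpha,\lambda\cdot\alpha)\ne(0,0)$ for all roots $\alpha$. Then $\fm_{\theta,\lambda}(\vv,\ww)$ is either empty or a connected hyperk\"ahler manifold of complex dimension $2\vv\cdot\ww-\vv\cdot\bc\vv$. It is unchanged up to isomorphism if an element of the Weyl group is applied simultaneously to $\theta$, to $\lambda$, and to the weight $\sum w_k\Lambda_k-\sum v_k\alpha_k$.
\end{fact}

Our convention is $d^cf=df\circ I$. Given a semi-invariant $s$, there is a constant $c>0$ such that on the open subset $\{s\neq0\}$ of a smooth quiver variety
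\begin{equation}\label{pot}
\omega_1=-dd^c\rho_0,\qquad \rho_0=\tfrac14|x|^2-c\log|s(x)|^2 ,
\end{equation}
where $x$ is a representative in the level set of $\mu$. To see this, regard $\rho_0$ as a $G$-invariant K\"ahler potential on $\{s\ne0\}\subset\mm$. For the right value of $c$, which is independent of $\lambda$, the associated moment map is $\mu_1-\theta$. Hence the potential descends to the quotient; compare \cite{HKLR}.

\subsection{Bounded geometry.}
We say that $(\theta,\lambda)$ is {\it generic} if $(\theta\cdot\vv',\lambda\cdot\vv')\ne(0,0)$ for all $\vv'\ne0$ with $0\le\vv'\le\vv$. Much finer results than the next lemma are known \cite{DR}, but we give a direct proof.

\begin{lemma}\label{bounded}
If $(\theta,\lambda)$ is generic, then $\fm_{\theta,\lambda}(\vv,\ww)$ is smooth and complete, with bounded curvature and positive injectivity radius.
\end{lemma}

\begin{proof}
We first find $c_0>0$ such that, for all $g\in G$ and all $x$ in the level set,
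\begin{equation}\label{free}
|gx-x|\ge c_0\|g-1\|.
\end{equation}
Let $g\neq1$ and $d=\dim V$. Consider the eigenvalues of $g$ together with $1$, and join two of them if their distance is less than $\|g-1\|/d$. The eigenvalue farthest from $1$ lies in a component $A$ which does not contain $1$. Let $\xi\in\fg$ be $\sqrt{-1}$ times the projection onto the corresponding eigenspaces, and let $\vv'$ be its rank vector.

Decompose $x$ into blocks between the eigenspaces of $g$, giving $W$ the eigenvalue $1$. Up to unit factors, $\xi x$ consists of the blocks which join $A$ to its complement. Therefore $|gx-x|\ge|\xi x|\,\|g-1\|/d$. The quadratic forms $\langle\mu_a(x),\xi\rangle$ involve only these blocks, so they are bounded by a multiple of $|\xi x|^2$. Their values are, up to normalization, $\theta\cdot\vv'$ and $\lambda\cdot\vv'$. By genericity $|\xi x|$ is bounded below, which proves (\ref{free}).

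Differentiating gives $|\xi x|\ge c_0\|\xi\|$ for all $\xi\in\fg$. The subspaces $\fg x$, $I_1\fg x$, $I_2\fg x$, $I_3\fg x$ are mutually orthogonal, so $d\mu_x$ has a uniformly bounded right inverse with image orthogonal to $\fg x$. We have $\mu(x+y)=\mu(x)+d\mu_x(y)+\mu(y)$. By the implicit function theorem, the slice
$$\{x+y:\ y\perp\fg x,\ |y|<r,\ \mu(x+y)=\mu(x)\}$$
is a graph over a neighborhood of $0$ in the horizontal space. The radius $r$, and the bounds on all derivatives of the graph, can be taken independent of $x$.

For small $r$ the slice injects into the quotient. Indeed, if $g(x+y)=x+y'$, then (\ref{free}) gives $g=\exp\xi$ with $\|\xi\|=O(r)$. Pairing the equation with $\xi x$ gives $|\xi x|^2(1+O(r))=0$, so $\xi=0$. The quotient metric is obtained by projecting orthogonally to $\fg(x+y)$, and this projection has uniformly bounded derivatives. Thus every point is the center of a chart of fixed size in which the metric is uniformly controlled.
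\end{proof}

\subsection{Hilbert schemes.}
For the rest of this section the quiver is of affine $ADE$ type, with vertices $0,1,\dots,r$ and minimal imaginary root $\delta$. Let $\ee_k$ be the standard basis vectors. Suppose that $\lambda\cdot\delta=0$ and that $\lambda\cdot\alpha\ne0$ for all real roots $\alpha$.

Let $\Pi^\lambda$ be the deformed preprojective algebra, and let $o$ be a vertex with $\delta_o=1$. By \cite{CBH}, $e_o\Pi^\lambda e_o$ is the coordinate ring of the smooth surface $S_\lambda$ and is Morita equivalent to $\Pi^\lambda$. The points of $S_\lambda$ correspond to the simple modules, which all have dimension $\delta$. The surface depends only on the Weyl orbit of $\lambda$, up to scaling. The next statement is known \cite{Ku,N4}, but we need the explicit isomorphism.

\begin{lemma}\label{hilb}
Suppose $\theta\cdot\delta>0$. Then $j=0$ at every point of $\fm_{\theta,\lambda}(n\delta,\ee_o)$, and sending a point to the cyclic module $(V_o,i)$ gives an isomorphism with $\hi^n(S_\lambda)$. More generally, $\fm_{\theta,\lambda}(\vv,\ee_o)\cong\hi^n(S_\lambda)$ whenever $2v_o-\vv\cdot\bc\vv=2n>0$.
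\end{lemma}

\begin{proof}
A representation with $j=0$ is a $\Pi^\lambda$-module together with a vector $i\in V_o$. All its subquotients have dimension a multiple of $\delta$, so it is semistable exactly when it is generated by $i$. Applying the Morita equivalence to the universal subscheme, we get an injective morphism from $\hi^n(S_\lambda)$ onto the closed subset $\{j=0\}$. Both varieties are smooth and connected of dimension $2n$, so this morphism is an isomorphism.

In the general case, a translation in the affine Weyl group takes the weight $\Lambda_o-\vv$ to $\Lambda_o-n\delta$. It does not change $\theta\cdot\delta$. Now apply Fact~\ref{smooth}.
\end{proof}

From now on we take $\theta=\ee_0$, and we assume that $\lambda_1,\dots,\lambda_r$ lie in a common open half-plane bounded by a line through $0$. Every regular $\lambda$ is Weyl conjugate to one of this kind, so by Fact~\ref{smooth} nothing is lost in Theorem~\ref{ade}. The pair $(\ee_0,t\lambda)$ is then generic for all $t\ne0$ and all $\vv$.

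\subsection{Shrinking the nilpotent slice.}
Take the cyclic quiver with $2m$ vertices and arrows $a_k:V_k\to V_{k+1}$, $b_k:V_{k+1}\to V_k$. Order $\tau=\{\tau_1,\dots,\tau_{2m}\}$ by a generic real linear function. Set $\lambda_k=\tau_{k+1}-\tau_k$ for $k\ge1$, and $\lambda_0=\tau_1-\tau_{2m}$. Let
$$X_t=\fm_{\ee_0,t\lambda}(n\delta,\ee_0),\qquad 0\le t\le1 .$$
When $j=0$, the equations $a_{k-1}b_{k-1}-b_ka_k=t\lambda_k$ imply that the operators
$$Z=b_0a_0+t\tau_1,\qquad X^+=a_{2m-1}\cdots a_0,\qquad X^-=b_0\cdots b_{2m-1}$$
on $V_0$ commute and satisfy $X^+X^-=P_{t\tau}(Z)$. Every loop at the vertex $0$ acts as a polynomial in them.

Writing $X^\pm=\pm u+\sqrt{-1}v$, Lemma~\ref{hilb} identifies $X_1$ with $\hi^n(S_\tau)$. The divisor $D$ is cut out by the semi-invariant
$$s=\det(i,Zi,\dots,Z^{n-1}i).$$
For $t>0$, multiplication by $t^{1/2}$ on $\mm$ induces an isomorphism of varieties $X_1\to X_t$. It takes $\yy_{n,\tau}$ to $X_t\cap\{s\ne0\}$.

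\begin{lemma}\label{shrink}
Let $n\le m$. There is a point $p\in X_0$ with $s(p)\ne0$ such that, for every compact $A\subset\yy_{n,\tau}$, the images $A_t\subset X_t$ converge to $p$ as $t\to0$.
\end{lemma}

\begin{proof}
At a point of $\yy_{n,\tau}$ we have $X^\pm i=\sum_{k<n}c_k^\pm Z^ki$, with coefficients which are bounded on $A$. Rescaling multiplies $Z$ by $t$ and $X^\pm$ by $t^m$. So at the corresponding point of $A_t$,
$$X^\pm i=\sum_{k<n}t^{m-k}c_k^\pm Z^ki,$$
and all the exponents $m-k$ are positive. The image of $A_t$ in $\mm/\!/G_\cc$ tends to the origin. By Fact~\ref{proper}, the representatives of $A_t$ in $\mu_1^{-1}(\ee_0)$ stay bounded.

Every limit point therefore lies in the set $\Phi\subset X_0$ of points which map to the origin of $\mm/\!/G_\cc$ and satisfy $j=0$ and $X^\pm i=0$. This set is projective. At a point of $\Phi$, semistability says that $i$ generates $V_0$ under loops, so $V_0=\cc[Z]i$. Hence $\Phi$ lies in the affine set $\{s\ne0\}$, and it must be finite.

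If $A$ is connected, the set of limit points is a nested intersection of compact connected sets, so it is a single point. Since $\yy_{n,\tau}$ is connected, any two compact subsets lie in a connected one.
\end{proof}

\subsection{Other quiver varieties of finite type.}
The central fiber in the next proposition was described by Nakajima \cite[Section 2.7]{N5}, \cite{N6}. To follow the parameter $t$, we use the slice argument of Crawley-Boevey \cite{CB2}.

\begin{proposition}\label{local}
Let $Y=\bigsqcup_a\fm_{0,\lambda}(\vv^a,\ww^a)$ be as in Theorem~\ref{ade}. There are $\hat\vv$ and $o$ such that the varieties $X_t=\fm_{\ee_0,t\lambda}(\hat\vv,\ee_o)$, $t\in\cc$, have the following properties.

(i) For $t\ne0$, we have $X_t\cong\hi^n(S_\lambda)$.

(ii) There are distinct points $p^a\in X_0$ such that the family $(X_t)$ near $p^a$ is analytically isomorphic, over the $t$-line, to the family $(\fm_{0,t\lambda}(\vv^a,\ww^a))$ near the origin.
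\end{proposition}

\begin{proof}
Fix $a$ and drop it from the notation. Regard $\ww$ as a dominant weight of the finite diagram; it is congruent to $\nu$ modulo the root lattice. There is a unique vertex $o$ with $\delta_o=1$ such that $\Lambda_o$ restricts to a weight in this class. The affine Weyl group translates level one weights by arbitrary elements of the root lattice. So some Weyl conjugate $\Lambda_o-\gamma$ of $\Lambda_o$ restricts to $\ww$.

This conjugate is a weight of the integrable module with highest weight $\Lambda_o$. By \cite[Theorem 10.2]{N2}, there is a point of $\mm(\gamma,\ee_o)$ which satisfies $\mu_\cc=0$ and is generated by $i$. It is $\ee_0$-semistable. Its polystable representative is the sum of a stable framed representation $E$ and of stable unframed representations which vanish at the vertex $0$. The latter are simple modules over the preprojective algebra of the finite diagram, hence are one-dimensional modules $E_k$ supported at single vertices. If $\mathbf u$ is their total dimension, then $E$ is a smooth point of a quiver variety of dimension $-2\ww\cdot\mathbf u-\mathbf u\cdot\bc\mathbf u$. This forces $\mathbf u=0$, so $\dim E=\gamma$.

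Let $p$ be the point represented by
$$x=E\oplus\bigoplus_{k\ge1}E_k^{\oplus v_k},$$
and put $\hat\vv=\gamma+\vv$. The weight $\Lambda_o-\hat\vv$ restricts to $\nu$, and $2\hat v_o-\hat\vv\cdot\bc\hat\vv=2n$. These two properties determine $\hat\vv$, so it does not depend on $a$. Lemma~\ref{hilb} gives (i). Different $a$ give different multiplicities $v_k$, hence different points.

The stabilizer of $x$ is $H=\prod GL(v_k)$; let $\mathfrak h$ be its Lie algebra. The subspace $\fg_\cc x$ is isotropic for the complex symplectic form. Choose an $H$-invariant decomposition
$$\mm(\hat\vv,\ee_o)=\fg_\cc x\oplus T\oplus\mathbb S,$$
where $T$ is isotropic and dual to $\fg_\cc x$, and $\mathbb S$ is the symplectic orthogonal of the first two summands. As $H$-modules, $\mathbb S$ is obtained from $\mm(\hat\vv,\ee_o)$ by removing two copies of $\fg_\cc/\mathfrak h$. It contains the maps between the spaces $\cc^{v_k}$ along the arrows. The standard representation of $GL(v_k)$ and its dual each occur $(\ee_o-\bc\gamma)_k=w_k$ times, and the trivial representation occurs $2\gamma_o-\gamma\cdot\bc\gamma=0$ times. Thus $\mathbb S\cong\mm(\vv,\ww)$. Invariant symplectic forms on an $H$-module are unique up to automorphism, so the isomorphism may be taken to be symplectic.

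By Luna's slice theorem \cite{Lu}, the family $(X_t)$ near $p$ is isomorphic to
$$\{(y',y,t)\in T\times\mathbb S\times\cc:\ \mu_\cc(x+y'+y)=t\lambda\}/\!/H$$
near the origin. Since $x$ is fixed by $H$, and $T$ is isotropic and orthogonal to $\mathbb S$, the $\mathfrak h^*$-component of $\mu_\cc(x+y'+y)$ is exactly the moment map of $y\in\mathbb S$. The remaining component has invertible derivative with respect to $y'$ at the origin. Using this component minus that of $t\lambda$ in place of $y'$ is an $H$-equivariant change of coordinates, \'etale at the origin. By Luna's fundamental lemma it is \'etale on quotients. This eliminates $y'$ and proves (ii).
\end{proof}

\section{Floer cohomology in a non-exact manifold}\label{floer}

In this section we define $\ff(X,U)$ and give a criterion for it to be a trivial deformation. Only classical transversality is needed. The construction follows Seidel \cite{Se1,Se2}, with the treatment of spheres taken from Hofer and Salamon \cite{HS}.

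\subsection{Exact domains.}
Let $(X,I,\omega)$ be a K\"ahler manifold with a holomorphic volume form. Assume that it is complete, with bounded curvature and positive injectivity radius. Let $s$ be a holomorphic section of a line bundle, and put $X^\circ=\{s\ne0\}$. If $u$ is a map from a compact oriented surface $\Sigma$ with $u(\partial\Sigma)\subset X^\circ$, let $k(u)$ be the algebraic number of zeros of $s\circ u$.

Suppose that on $X^\circ$ we have $\omega=d\eta$ with $\eta=-d^c\rho$. Suppose also that there is a constant $\kappa>0$ such that, for all such $u$,
\begin{equation}\label{area}
\int_\Sigma u^*\omega=\int_{\partial\Sigma}u^*\eta+\kappa\,k(u).
\end{equation}
By Stokes' theorem, this holds for the potential (\ref{pot}), with $\kappa=4\pi c$. It continues to hold if the potential is changed on a compact subset of $X^\circ$.

An {\it exact domain} is a compact subset $U\subset X^\circ$ which, in some neighborhood of itself, is given by $\rho\le R$ for a regular value $R$. Fix a thin outer collar $C$ of $U$, on which $R\le\rho\le R+\epsilon$.

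An almost complex structure $J$ on $X$ is {\it admissible} if $J=I$ on $C$ and if $J$ is uniformly tame. The second condition means that $J$ is bounded and $\omega(y,Jy)\ge c|y|^2$ for some $c>0$. In families we require uniform constants. The Cayley transform $(J+I)^{-1}(J-I)$ identifies the admissible structures with a convex set, so we can interpolate between them freely.

\subsection{The deformed Fukaya category.}\label{category}
An object of $\ff(X,U)$ is a pair $(L,J_L)$. Here $L$ is a closed connected Lagrangian in the interior of $U$, with $H^1(L;\zz)=0$, equipped with a grading and a spin structure. The structure $J_L$ is admissible, and we require that every $J_L$-holomorphic disk with boundary on $L$, and every $J_L$-holomorphic sphere meeting $L$, be constant.

Choose Floer data and consistent perturbation data as in \cite[Sections 8--9]{Se1}. We take the Hamiltonian terms to be supported in the interior of $U$. The almost complex structures $J_z$ are admissible, and equal to $J_L$ along a boundary component labeled by $(L,J_L)$. A solution $u$ of the Floer equation on a strip or polygon has a well-defined number $k(u)$, which is additive under gluing.

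The first lemma is the integrated maximum principle of \cite{AbSe}, with the extra term from (\ref{area}).

\begin{lemma}\label{positive}
If a solution $u$ is contained in $U$, then $k(u)=0$. Otherwise $k(u)>0$.
\end{lemma}

\begin{proof}
The first claim is clear. Suppose that $u$ leaves $U$. Enlarge $U$ slightly to a sublevel set $U'\subset U\cup C$, such that $u$ leaves $U'$ and is transverse to $\partial U'$. Let $\Sigma$ be the preimage of the closure of $X\setminus U'$. It is a compact surface on which $u$ is pseudo-holomorphic and nonconstant, so $\int_\Sigma u^*\omega>0$.

Let $\xi$ be a positive tangent vector to $\partial\Sigma$, and let $\xi'$ be its rotation through a right angle, which points into $\Sigma$. Since $J=I$ on $C$, we have $\eta(du(\xi))=-d\rho(du(\xi'))\le0$. By (\ref{area}), $k(u)=k(u|_\Sigma)>0$.
\end{proof}

Fix the asymptotics of $u$ and the value of $k(u)$. Then (\ref{area}) and the exactness of the Lagrangians give an energy bound. We claim that the solutions stay in a compact set. Give the domains metrics in which the ends and necks are standard strips. Every point $z$ of a domain can then be joined to the boundary by a path of bounded length. The graph of $u$ over the unit neighborhood of this path has bounded area, and it is pseudo-holomorphic wherever $u$ lies outside $U$. If $u(z)$ is far from $U$, the graph passes through the centers of many disjoint balls of fixed radius which avoid its boundary. By the monotonicity lemma \cite{Si} and bounded geometry, each ball contains a definite amount of area. This proves the claim, and Gromov compactness applies.

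A nonconstant $J_z$-holomorphic sphere has Chern number zero. It cannot lie in the exact set $X^\circ$, so it passes through the region where $J_z$ can be varied freely. The dimension count of \cite{HS} then gives the following, for generic data. All moduli spaces of solutions are cut out transversely. If such a space has dimension $d$ (after dividing by translation, for strips), then the configurations consisting of a solution $u$, an interior point $z$, and a simple $J_z$-sphere through $u(z)$ form a manifold of dimension $d-2$. Likewise, the spheres miss the constant strips.

Call the data {\it regular} if transversality holds and there are no such configurations for $d\le1$ or for constant strips. For regular data, moduli spaces of dimension at most one have no bubbling. Indeed, bubbles on the boundary are excluded by the definition of the objects. Removing interior spheres from a limit does not change its index, so its remaining components lie in moduli spaces of dimension at most one, and these meet no spheres.

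We define the morphisms of $\ff(X,U)$ to be the free $\zz[[q]]$-modules on the orientation lines of the Hamiltonian chords. The $A_\infty$ operations count rigid solutions, with the usual signs and with weights $q^{k(u)}$. By Lemma~\ref{positive}, setting $q=0$ gives the operations of the exact category $\ff(U)$.

\begin{lemma}\label{change}
Two objects $(L,J)$ and $(L,J')$ with the same underlying brane are isomorphic in the cohomology category of $\ff(X,U)$.
\end{lemma}

\begin{proof}
Modulo $q$, the complex of morphisms from $(L,J)$ to $(L,J')$ computes $H^*(L;\zz)$. Choose a cocycle modulo $q$ representing the unit. The obstructions to extending it, order by order in $q$, lie in $H^1(L;\zz)=0$. So it lifts to a cocycle $e$ of degree zero.

Multiplication by $e$, on either side, gives maps between finitely generated free complexes over $\zz[[q]]$. They are quasi-isomorphisms modulo $q$, hence quasi-isomorphisms. For $J=J'$ this shows that the cohomology category has units. In general it shows that $e$ is an isomorphism.
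\end{proof}

Regular data on a full subcategory extend to the whole category. Placing two choices in a single category, with two copies of each object, we see from Lemma~\ref{change} that $\ff(X,U)$ is independent of the data up to quasi-equivalence.

\subsection{A criterion for triviality.}

\begin{definition}\label{isolated}
An exact domain $U$ is {\bf isolated} if there is an admissible $J_\infty$ with the following property. Let $\Sigma$ be a compact connected Riemann surface, possibly with boundary. Let $u:\Sigma\to X$ be a continuous map which meets $U$, takes $\partial\Sigma$ to $U$, and is $J_\infty$-holomorphic on $u^{-1}(X\setminus U)$. Then $u(\Sigma)\subset X^\circ$.
\end{definition}

\begin{proposition}\label{trivial}
If $U$ is isolated, then $\ff(X,U)$ is quasi-equivalent to $\ff(U)\otimes\zz[[q]]$, by an equivalence which takes $(L,J_L)$ to an object isomorphic to $L$.
\end{proposition}

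\begin{proof}
A $J_\infty$-disk with boundary on $L$, or a $J_\infty$-sphere meeting $L$, lies in $X^\circ$. By exactness it is constant. So $(L,J_\infty)$ is an object, for every $L$.

For these objects, choose data whose almost complex structures equal $J_\infty$ outside $U$ and which are generic inside $U$. Every solution lies in $X^\circ$, so it has $k=0$, and by Lemma~\ref{positive} it lies in $U$. Every sphere which meets $U$ lies in $X^\circ$ and is constant. Hence these data are regular, and the full subcategory they define is exactly $\ff(U)\otimes\zz[[q]]$. By Lemma~\ref{change}, every object is isomorphic to one in this subcategory.
\end{proof}

\begin{remark}
The hypothesis $H^1(L;\zz)=0$ was needed to compare different choices of $J_L$. If we use $J_\infty$ throughout, the same proof applies to all closed exact branes in $U$.
\end{remark}

\section{A different complex structure}

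In this section we prove that collapsing domains in quiver varieties are isolated. The quiver is again arbitrary. Fix a generic pair $(\theta,\lambda)$, and put
$$X_t=\fm_{\theta,t\lambda}(\vv,\ww),\qquad \xx=\{(x,t)\in\mm\times[0,1]:\ \mu_1(x)=\theta,\ \mu_\cc(x)=t\lambda\}/G .$$
The fibers $X_t$ with $t>0$ are smooth and have bounded geometry by Lemma~\ref{bounded}. A power of $\omega_2+\sqrt{-1}\omega_3$ is a holomorphic volume form on them. The fiber $X_0$ is usually singular.

\subsection{The rotation.}
Consider the quaternionic triple
$$I'=\frac{I_1+I_2}{\sqrt2},\qquad \frac{I_2-I_1}{\sqrt2},\qquad I_3 .$$
Let $G'$ be the complexification of $G$ acting on $(\mm,I')$. The $G'$-invariant polynomials on $(\mm,I')$ descend to continuous functions on $\xx$, which are $I'$-holomorphic on the smooth fibers. Let $\mu'_1$ and $\mu'_\cc$ be the real and complex moment maps for the new triple. On the level set defining $X_0$,
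$$\mu_1'=\theta/\sqrt2,\qquad \mu'_\cc=-\theta/\sqrt2 .$$
The important point is that these two values are proportional.

\begin{lemma}\label{separate}
The $G'$-invariant polynomials separate the points of $X_0$.
\end{lemma}

\begin{proof}
Let $x$ be in the level set. We claim that its $G'$-orbit is closed. If not, the Hilbert--Mumford criterion gives $\xi\in\fg$ such that $x_\infty=\lim_{r\to\infty}\exp(rI'\xi)x$ exists and lies outside the orbit. The point $x_\infty$ is fixed by $\xi$, so $\langle\mu'_\cc(x_\infty),\xi\rangle=0$. It also satisfies $\mu'_\cc=-\theta/\sqrt2$. Therefore $\langle\theta,\xi\rangle=0$, and so $\langle\mu'_1(x),\xi\rangle=0$.

Up to sign, the last expression is a positive combination of the squared norms of those weight components of $x$ which decay under the flow. Hence $x=x_\infty$, a contradiction.

Invariant polynomials separate closed orbits, and a $G'$-orbit meets a central level of $\mu_1'$ in at most one $G$-orbit. The lemma follows.
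\end{proof}

\subsection{Collapsing domains are isolated.}

\begin{theorem}\label{main}
Let $P\subset X_0$ be a finite set, and let $s$ be a semi-invariant which does not vanish on $P$. Every neighborhood $N$ of $P$ in $\xx$ contains a smaller neighborhood $N'$ such that the following holds for all sufficiently small $t>0$.

Let $\psi$ be a smooth strictly plurisubharmonic function on $N\cap X_t$ having $0$ as a regular value. Suppose that $U=\{\psi\le0\}$ is compact and contained in $N'$. Then $X_t$ has a K\"ahler form $\omega$, equal to $\omega_1$ outside a compact subset of $N$ and to a positive multiple of $-dd^c\psi$ near $U$, for which $U$ is an isolated exact domain with respect to $s$. Consequently,
$$\ff(X_t,U)\simeq\ff(U)\otimes\zz[[q]].$$
\end{theorem}

\begin{proof}
{\it Step 1: a barrier.} Choose finitely many $G'$-invariant polynomials $F=(F_1,F_2,\dots)$ which define a proper map on $\mm/\!/G'$ and whose common zero set is the image of $P$. Put $h=|F|^2$. By Fact~\ref{proper}, $h$ is proper on $\xx$. By Lemma~\ref{separate}, its zero set in $X_0$ is $P$. Since $s$ does not vanish on $P$, compactness gives $\epsilon_0,t_0>0$ such that
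\begin{equation}\label{barrier}
\{h\le\epsilon_0\}\cap X_t\ \subset\ \{s\ne0\}\qquad\text{for }t\le t_0 .
\end{equation}

Now return to the complex structure $I$. On the affine set $\{s\ne0\}$ choose invariant regular functions $f_1,f_2,\dots$ such that $f=(t,f_1,f_2,\dots)$ is proper on $\xx\cap\{s\ne0\}$ and vanishes exactly on $P$. The sets $N_a=\{s\ne0,\ |f|<a\}$ are relatively compact and form a neighborhood basis of $P$. Fix $a$ so small that
\begin{equation}\label{inside}
\overline{N_{3a}}\ \subset\ N\cap\{h<\epsilon_0\}.
\end{equation}

{\it Step 2: the K\"ahler form.} Let $\chi$ be a smooth function of $|f|$, equal to $1$ on $N_a$ and supported in $N_{2a}$. The potential $\rho_0$ of (\ref{pot}) is continuous on $\xx\cap\{s\ne0\}$. Set
$$\rho_1=\rho_0+\epsilon_1\chi\log|f|^2 .$$
On $N_a\cap X_t$, with $t>0$, the added term is smooth and plurisubharmonic. On the region $a\le|f|\le2a$ it is a smooth function of $f$. The derivative of $f$ along $X_t$ is bounded there, uniformly in $t$, because the $f_i$ come from smooth functions on a compact subset of $\mm$ and $X_t$ has the quotient metric. So for a small $\epsilon_1>0$, independent of $t$, the function $\rho_1$ is strictly plurisubharmonic on $X_t\cap\{s\ne0\}$ for every $t>0$.

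Choose $M$ such that $\rho_1>-M+2$ wherever $a/2\le|f|\le a$. Since $\rho_1$ tends to $-\infty$ at $P$, we can choose $a'<a/2$ such that $\rho_1<-M-2$ on $N'=N_{a'}$.

Let $0<t\le t_0$, and let $\psi$ and $U$ be as in the statement. Choose $\epsilon>0$ with $|\epsilon\psi|\le1$ on the compact set $\overline{N_a}\cap X_t$. On $N_a\cap X_t$ let $\rho$ be the regularized maximum of $\rho_1$ and $\epsilon\psi-M$ \cite[Lemma I.5.18]{De}, taken to be the true maximum wherever the two differ by at least $1$. Elsewhere let $\rho=\rho_1$.

The function $\rho$ is smooth and strictly plurisubharmonic. It equals $\epsilon\psi-M$ on $N'\cap X_t$, and it equals $\rho_0$ outside $N_{2a}$. Thus $-dd^c\rho$ extends by $\omega_1$ to a K\"ahler form $\omega$ on $X_t$ which satisfies (\ref{area}). The set $U$ is an exact domain, and we take its collar inside $N'$.

{\it Step 3: the almost complex structure.} Choose a smooth function $\varphi:X_t\to[0,\pi/4]$ which vanishes on $N_{2a}$ and equals $\pi/4$ outside $N_{3a}$. Define
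$$J_\infty=(\cos\varphi)I_1+(\sin\varphi)I_2 .$$
On $N_{2a}$ this is $I$. Outside $N_{2a}$ we have $\omega=\omega_1$, and
$$\omega(y,J_\infty y)=(\cos\varphi)|y|^2\ge|y|^2/\sqrt2 .$$
So $J_\infty$ is admissible.

Let $u:\Sigma\to X_t$ be as in Definition~\ref{isolated}. Suppose that the maximum of $h\circ u$ exceeds $\epsilon_0$. By (\ref{inside}), any point where it is attained lies in the interior of $\Sigma$ and maps outside $\overline{N_{3a}}$. There $J_\infty=I'$, so $h\circ u$ is subharmonic near such a point. The set where the maximum is attained is therefore open and closed, and so it is all of $\Sigma$. This is impossible, because $u$ meets $U$.

Hence $h\circ u\le\epsilon_0$, and (\ref{barrier}) shows that $u$ avoids the zeros of $s$. Thus $U$ is isolated. The last assertion follows from Proposition~\ref{trivial}.
\end{proof}

\section{Floer cohomology in the Hilbert scheme}

We can now prove the theorems stated in the introduction.

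\subsection{The Fukaya categories.}

\begin{proof}[Proof of Theorem~\ref{slice}]
Apply Theorem~\ref{main} to the family and the semi-invariant of Lemma~\ref{shrink}, with $P=\{p\}$ and $N=\{s\ne0\}$. For $t>0$, rescaling identifies the pair $(X_t,N\cap X_t)$ with $(\hi^n(S_\tau),\yy_{n,\tau})$. So we may regard $\psi$ as a function on $N\cap X_t$. By Lemma~\ref{shrink}, $U$ lies in $N'$ once $t$ is small. By (\ref{area}), the resulting form has class $\kappa[D]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ade}]
Use the family of Proposition~\ref{local}, with $P=\{p^a\}$. Since $P$ is finite, some semi-invariant is nonzero at all of its points. Take $N$ to be a disjoint union of neighborhoods on which the isomorphisms of Proposition~\ref{local}(ii) are defined.

Rescaling identifies $\fm_{0,\lambda}(\vv^a,\ww^a)$ with $\fm_{0,t\lambda}(\vv^a,\ww^a)$, and the image of any compact set converges to the origin as $t\to0$. Thus $N\cap X_t$ is identified with an open subset of $Y$, and for small $t$ the set $N'\cap X_t$ contains $U$. Since $X_t\cong\hi^n(S_\lambda)$, Theorem~\ref{main} gives the result.
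\end{proof}

\subsection{The link invariant.}
It remains to relate $\ff(X,U)$ to Floer cohomology defined with the standard complex structure $I$ of the Hilbert scheme.

\begin{lemma}\label{nodisks}
Let $K\subset\hi^n(S_\tau)$ be the product of the spheres over $n$ disjoint arcs. Every $I$-holomorphic disk with boundary on $K$, and every $I$-holomorphic sphere meeting $K$, is constant.
\end{lemma}

\begin{proof}
Let $u$ be such a disk. Let $A_\zeta$ be the characteristic polynomial of multiplication by $z$ on the ring of functions of the subscheme $u(\zeta)$. If $z_0$ does not lie on the arcs, the holomorphic function $\zeta\mapsto A_\zeta(z_0)$ has no zeros on the boundary. Its number of zeros is locally constant in $z_0$, and it vanishes for large $z_0$. The complement of the arcs is connected, so this number is always zero.

The roots of $A_\zeta$ therefore stay on the arcs. By the open mapping theorem they are constant, and they are distinct because they are so on the boundary. Hence $u$ lies in $\yy_{n,\tau}$. There the K\"ahler form is exact and $K$ is a simply connected Lagrangian, so $u$ has area zero.

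For a sphere, $A_\zeta$ is automatically constant. If the sphere meets $K$, it again lies in the affine variety $\yy_{n,\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{link}]
Let $\psi$ be the plurisubharmonic function used in (\ref{man}). Subtract a large regular value from it, so that $\kk$ and $\kk'$ lie in the interior of $U=\{\psi\le0\}$. Their Floer complex $CF_U$ in $U$ computes $Kh_{symp}(L)$, with the shift by $m+w$.

Theorem~\ref{slice} provides a K\"ahler form $\omega_*$ on $\hi^m(S_\tau)$, and this form is adapted. By Lemma~\ref{nodisks}, the pairs $(\kk,I)$ and $(\kk',I)$ are objects of $\ff(\hi^m(S_\tau),U)$. Let $CF_q$ be their morphism complex. By Proposition~\ref{trivial}, it is quasi-isomorphic to $CF_U\otimes\zz[[q]]$. Both complexes are finitely generated and free, so we have a homotopy equivalence
\begin{equation}\label{cfq}
CF_q\ \simeq\ CF_U\otimes\zz[[q]].
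\end{equation}

Now let $\omega$ be any adapted form. To define its Floer complex, choose a Hamiltonian perturbation supported in a neighborhood of $\kk\cup\kk'$ on which $\omega$ and $\omega_*$ are proportional. Choose also a generic path of almost complex structures which starts and ends at $I$ and is close to $I$ in the strong $C^\infty$ topology. It is then tamed by $\omega$ and uniformly tamed by $\omega_*$. The Floer equation is the same for the two forms.

Since $[\omega]$ is a positive multiple of $[D]$, the form $\omega$ is proportional to the curvature of a unitary connection on $\mathcal O(D)$. Trivializing by $s$ gives a primitive of $\omega$ on $\yy_{m,\tau}$ which satisfies (\ref{area}), with some constant $\kappa'>0$. This primitive is exact on $\kk$ and on $\kk'$. So the $\omega$-energy of a strip $u$ with ends $x,y$ is
$$\mathcal A(x)-\mathcal A(y)+\kappa'k(u),$$
for a function $\mathcal A$ on the finite set of generators. A formula of the same kind holds for $\omega_*$. In particular, a bound on the $\omega$-energy gives a bound on the $\omega_*$-energy.

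The compactness and regularity arguments of Section~\ref{category} did not use the condition on the collar, so they apply here. Together with Lemma~\ref{nodisks}, they show that counting rigid strips with weight $T^{\rm energy}$ defines a complex over $\Lambda$. The usual continuation maps show that its cohomology does not depend on the choices. This is the Floer cohomology in the statement.

We may therefore choose the path to equal $I$ on the collar, and use it to define $CF_q$ as well. After each generator $x$ is rescaled by $T^{\pm\mathcal A(x)}$, the Floer complex of $\omega$ becomes $CF_q\otimes_{\zz[[q]]}\Lambda$, with $q=T^{\kappa'}$. By (\ref{cfq}), it is homotopy equivalent to $CF_U\otimes\Lambda$. Since $\Lambda$ is flat over $\zz$, its cohomology in degree $k+m+w$ is $Kh^k_{symp}(L)\otimes\Lambda$.
\end{proof}

\begin{remark}
Consider the products of spheres over the crossingless matchings of $\tau$ in the upper half-plane. By Lemma~\ref{nodisks}, they define objects for the standard complex structure of $\hi^m(S_\tau)$. Combining Theorem~\ref{slice} with \cite[Proposition 4.3]{M1} and \cite{AS1,AS2}, we see that their endomorphism algebra is formal over $\qq[[q]]$, and is Khovanov's arc algebra with scalars extended. This realizes the arc algebra in the Fukaya category of the Hilbert scheme itself.
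\end{remark}

\begin{thebibliography}{HKLR}

\bibitem[AbSe]{AbSe} M. Abouzaid and P. Seidel, {\it An open string analogue of Viterbo functoriality,} Geom. Topol. {\bf 14} (2010), 627--718.

\bibitem[AS1]{AS1} M. Abouzaid and I. Smith, {\it The symplectic arc algebra is formal,} Duke Math. J. {\bf 165} (2016), 985--1060.

\bibitem[AS2]{AS2} M. Abouzaid and I. Smith, {\it Khovanov homology from Floer cohomology,} J. Amer. Math. Soc. {\bf 32} (2019), 1--79.

\bibitem[BW]{BW} S. Barmeier and Z. Wang, {\it $A_\infty$ deformations of extended Khovanov arc algebras and Stroppel's conjecture,} arXiv:2211.03354.

\bibitem[BL]{BL} R. Bezrukavnikov and I. Losev, {\it Etingof's conjecture for quantized quiver varieties,} Invent. Math. {\bf 223} (2021), 1097--1226.

\bibitem[CHT]{CHT} V. Colin, K. Honda and Y. Tian, {\it Applications of higher-dimensional Heegaard Floer homology to contact topology,} arXiv:2006.05701.

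\bibitem[CB1]{CB1} W. Crawley-Boevey, {\it Geometry of the moment map for representations of quivers,} Compositio Math. {\bf 126} (2001), 257--293.

\bibitem[CB2]{CB2} W. Crawley-Boevey, {\it Normality of Marsden--Weinstein reductions for representations of quivers,} Math. Ann. {\bf 325} (2003), 55--79.

\bibitem[CBH]{CBH} W. Crawley-Boevey and M. Holland, {\it Noncommutative deformations of Kleinian singularities,} Duke Math. J. {\bf 92} (1998), 605--635.

\bibitem[De]{De} J.-P. Demailly, {\it Complex analytic and differential geometry,} online book, 2012.

\bibitem[DR]{DR} P. Dimakis and F. Rochon, {\it Asymptotic geometry at infinity of quiver varieties,} preprint (2024).

\bibitem[HKLR]{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek, {\it Hyperk\"ahler metrics and supersymmetry,} Comm. Math. Phys. {\bf 108} (1987), 535--589.

\bibitem[HS]{HS} H. Hofer and D. Salamon, {\it Floer homology and Novikov rings,} in The Floer memorial volume, 483--524, Birkh\"auser, 1995.

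\bibitem[Kh1]{Kh1} M. Khovanov, {\it A categorification of the Jones polynomial,} Duke Math. J. {\bf 101} (2000), 359--426.

\bibitem[Kh2]{Kh2} M. Khovanov, {\it A functor-valued invariant of tangles,} Algebr. Geom. Topol. {\bf 2} (2002), 665--741.

\bibitem[Ki]{Ki} A. King, {\it Moduli of representations of finite-dimensional algebras,} Quart. J. Math. {\bf 45} (1994), 515--530.

\bibitem[Ku]{Ku} A. Kuznetsov, {\it Quiver varieties and Hilbert schemes,} Mosc. Math. J. {\bf 7} (2007), 673--697.

\bibitem[Lu]{Lu} D. Luna, {\it Slices \'etales,} M\'em. Soc. Math. France {\bf 33} (1973), 81--105.

\bibitem[MS]{MS} C. Y. Mak and I. Smith, {\it Fukaya--Seidel categories of Hilbert schemes and parabolic category $\mathcal O$,} J. Eur. Math. Soc. {\bf 24} (2022), 3215--3332.

\bibitem[M]{M1} C. Manolescu, {\it Nilpotent slices, Hilbert schemes, and the Jones polynomial,} Duke Math. J. {\bf 132} (2006), 311--369.

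\bibitem[N1]{N1} H. Nakajima, {\it Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras,} Duke Math. J. {\bf 76} (1994), 365--416.

\bibitem[N2]{N2} H. Nakajima, {\it Quiver varieties and Kac--Moody algebras,} Duke Math. J. {\bf 91} (1998), 515--560.

\bibitem[N3]{N3} H. Nakajima, {\it Reflection functors for quiver varieties and Weyl group actions,} Math. Ann. {\bf 327} (2003), 671--721.

\bibitem[N4]{N4} H. Nakajima, {\it Sheaves on ALE spaces and quiver varieties,} Mosc. Math. J. {\bf 7} (2007), 699--722.

\bibitem[N5]{N5} H. Nakajima, {\it Quiver varieties and branching,} SIGMA {\bf 5} (2009), paper 003.

\bibitem[N6]{N6} H. Nakajima, {\it Euler numbers of Hilbert schemes of points on simple surface singularities and quantum dimensions of standard modules of quantum affine algebras,} arXiv:2001.03834.

\bibitem[Ri]{Ri} A. Ritter, {\it Deformations of symplectic cohomology and exact Lagrangians in ALE spaces,} Geom. Funct. Anal. {\bf 20} (2010), 779--816.

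\bibitem[Se1]{Se1} P. Seidel, {\it Fukaya categories and Picard--Lefschetz theory,} European Math. Soc., 2008.

\bibitem[Se2]{Se2} P. Seidel, {\it Homological mirror symmetry for the quartic surface,} Mem. Amer. Math. Soc. {\bf 236} (2015), no. 1116.

\bibitem[SS]{SS} P. Seidel and I. Smith, {\it A link invariant from the symplectic geometry of nilpotent slices,} Duke Math. J. {\bf 134} (2006), 453--514.

\bibitem[Si]{Si} J.-C. Sikorav, {\it Some properties of holomorphic curves in almost complex manifolds,} in Holomorphic curves in symplectic geometry, 165--189, Birkh\"auser, 1994.

\bibitem[SV]{SV} J. Solomon and M. Verbitsky, {\it Locality in the Fukaya category of a hyperk\"ahler manifold,} Compositio Math. {\bf 155} (2019), 1924--1958.

\end{thebibliography}

\end{document}
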